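\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{setup}[theo]{Setting}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\TT}{\mathbb T}
\newcommand{\OO}{\mathcal O}
\newcommand{\rmS}{\mathrm S}
\DeclareMathOperator{\ord}{ord}

\title[Blow-ups with pseudo-effective tangent bundle]{On blow-ups of Hirzebruch surfaces with pseudo-effective tangent bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every blow-up of a Hirzebruch surface at four points, possibly infinitely near, has pseudo-effective tangent bundle in the strong sense. This settles the case left open by Hosono, Iwai, and Matsumura. One ingredient is a numerical criterion, valid in all dimensions, for the pseudo-effectivity of the tangent sheaf of a variety fibered over a curve by a torus action. We also determine all finite subsets of the projective plane whose blow-up has pseudo-effective tangent bundle.
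\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation}

The subject of this paper is the classification of rational surfaces with pseudo-effective tangent bundle. Pseudo-effectivity is meant in the strong sense: for some ample line bundle $A$, the bundle $\rmS^mT_X\otimes A$ is generically globally generated for every $m$.

By Hosono--Iwai--Matsumura \cite{HIM22}, a projective manifold with pseudo-effective tangent bundle is a smooth family of rationally connected manifolds over an \'etale quotient of an abelian variety. The rationally connected case is therefore the one to understand. In dimension two, this means deciding which blow-ups of the Hirzebruch surfaces $\FF_e$ occur. For general points, it is shown in \cite[Section 4]{HIM22} that three points may be blown up and that five may not. Matsumura \cite[Problem 4.6]{Mat22} records two questions as the remaining problem for surfaces. The first is whether four general points may be blown up, and the second is what happens for points in special position.

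Later work has mostly concerned the weaker condition that $\OO_{\PP(T_X)}(1)$ is pseudo-effective, or the bigness of this line bundle; see \cite{Mal21, HLS22, JLZ23, KKL24}. In particular, a del Pezzo surface satisfies the weaker condition exactly when its degree is at least four \cite{HLS22}. The symmetric tensors on a smooth quartic del Pezzo surface are well understood \cite{dOL19, BEHLV24}, and Zhang \cite{Zha26} treats the almost nefness of the tangent bundle for weak del Pezzo surfaces of degree four. However, for $e\geq3$, the blow-up of $\FF_e$ at four general points is not a weak del Pezzo surface, so these results do not apply to it.

\subsection{Main results}

We answer the first question affirmatively, with no assumption on the position of the points.

\begin{theo}\label{theo-main}
Every smooth projective rational surface $X$ with $K_X^2\geq4$ has pseudo-effective tangent bundle. In particular, this holds for any blow-up of any Hirzebruch surface at four points, possibly infinitely near.

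The blow-up of $\FF_e$ at $k$ points lying in distinct fibers has pseudo-effective tangent bundle if and only if $k\leq4$.
\end{theo}

The next two theorems address the second question. For a fibration $f\colon X\to C$ onto a smooth curve and a point $c\in C$, write $f^*c=\sum_j a_jD_j$ with distinct prime divisors $D_j$, and set
\[
m_c:=\sum_j a_j .
\]
Thus $m_c$ is the \emph{sum} of the multiplicities, whereas the usual orbifold base is defined by their minimum or their greatest common divisor.

\begin{theo}\label{theo-torus}
Let $f\colon X\to C$ be a fibration from a normal projective variety of dimension $n$ onto a smooth curve of genus $g$. Assume that a torus of dimension $n-1$ acts faithfully on $X$ and preserves every fiber. Then $T_X$ is pseudo-effective if and only if
\[
\sum_{c\in C}\Bigl(1-\frac1{m_c}\Bigr)\leq 2-2g .
\]
\end{theo}

For surfaces, this decides the question for every sequence of blow-ups of $\FF_e$ at fixed points of a fiberwise $\CC^*$-action, whatever its length.

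\begin{theo}\label{theo-proj}
Let $X$ be the blow-up of $\PP^n$, where $n\geq2$, along a finite set $\Sigma$ of distinct points.
\begin{enumerate}
\item Let $n=2$. Then $T_X$ is pseudo-effective if and only if $|\Sigma|\leq5$, or $\Sigma$ lies on a line, or $\Sigma$ consists of the six intersection points of four lines in general position.
\item Let $\Sigma$ be in linearly general position. Then $T_X$ is pseudo-effective if and only if $|\Sigma|\leq n+3$.
\end{enumerate}
\end{theo}

We do not classify all configurations of five or more points on $\FF_e$; for these, the second question is answered only in the families above.

Theorem~\ref{theo-main} is proved by looking at the anticanonical system. If it has no fixed part, the second fundamental form of the anticanonical model provides enough symmetric tensors. Otherwise we find a ruling with a non-zero vertical vector field. A semisimple field brings us to Theorem~\ref{theo-torus}. For a nilpotent field, a count of vector fields leaves only one type of configuration. There we construct symmetric tensors near each fiber, and show that they generate vector bundles on $\PP^1$ whose summands have degrees bounded below uniformly in $m$.

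Section~\ref{Sec-2} contains this uniform bound and the proof of Theorem~\ref{theo-torus}. Theorems~\ref{theo-main} and~\ref{theo-proj} are proved in Section~\ref{Sec-3}.

\subsection*{Notation}
We work over $\CC$. A fibration is a surjective projective morphism with connected fibers, and a \emph{ruling} is a fibration from a smooth surface onto $\PP^1$ with general fiber $\PP^1$. A vector field is \emph{vertical} if it is tangent to the fibers. We write $\rmS^{[m]}T_X$ for the reflexive hull of $\rmS^mT_X$. Its sections are called \emph{tensors} of degree $m$ and are regarded as homogeneous polynomials on the cotangent spaces. Products of vector fields always mean symmetric products.

\section{Symmetric tensors on varieties fibered over curves}\label{Sec-2}

After recalling some elementary facts, we study a class of graded algebras on a curve and apply it to torus actions.

\subsection{Pseudo-effective tangent sheaves}

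Let $X$ be a normal projective variety. We use the equivalent descriptions of pseudo-effectivity in \cite[Proposition 2.4]{Mat23}. Since every line bundle embeds in an ample one, $T_X$ is pseudo-effective if and only if there is a line bundle $A$ such that $\rmS^{[m]}T_X\otimes A$ is generically globally generated for all $m$.

\begin{lemm}[{cf.\ \cite[Propositions 2.4, 3.1, and 3.2]{Mat23}}]\label{lem-basic}
Let $X$ and $Y$ be smooth projective varieties.
\begin{enumerate}
\item Assume that, for some $d>0$ and some $x\in X$, the sections of $\rmS^dT_X$ have no common zero on $T_x^*X\setminus\{0\}$. Then $T_X$ is pseudo-effective.
\item Let $X\dashrightarrow Y$ be either a fibration or a birational map whose inverse contracts no divisor. If $T_X$ is pseudo-effective, then so is $T_Y$.
\end{enumerate}
\end{lemm}

\begin{proof}
In (1), the base locus of $\OO_{\PP(T_X)}(d)$ does not dominate $X$. Neither does the non-nef locus, so \cite[Proposition 2.4]{Mat23} applies. For fibrations, (2) is \cite[Proposition 3.2]{Mat23}. In the birational case, an open subset of $Y$ whose complement has codimension at least two embeds in $X$. The line bundle $A$ and the sections of $\rmS^mT_X\otimes A$ extend from this subset to $Y$.
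\end{proof}

We call a vector field \emph{radial} at a point if it vanishes there and its linear part is a scalar. This notion also makes sense for vector fields twisted by a line bundle.

\begin{lemm}\label{lem-lift}
Let $E$ be the exceptional divisor of the blow-up of a manifold of dimension at least two at a point $o$, and let $w$ be a vector field near $o$. The lift of $w$ has at most a simple pole along $E$. It is regular if and only if $w(o)=0$, and it vanishes along $E$ if $w$ is radial at $o$.

In particular, a product of vector fields lifts to a regular tensor if the number of factors that do not vanish at $o$ is at most the number of radial factors.
\end{lemm}

\begin{proof}
In the chart $x_1=r$, $x_j=ru_j$, the field $\sum g_j\partial_{x_j}$ becomes
\[
g_1\partial_r+\sum_{j\geq2}r^{-1}(g_j-u_jg_1)\partial_{u_j}.
\]
All the assertions follow from this formula.
\end{proof}

\subsection{Graded algebras on curves}

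The following setting describes the tensors that we will construct near a fiber.

\begin{setup}\label{set-alg}
Let $C$ be a smooth projective curve of genus $g$ with function field $K$, and let $K\partial$ be the space of rational vector fields on $C$. Consider the graded polynomial ring $K[\partial,\theta]$, where $\theta=(\theta_1,\dots,\theta_d)$ and all variables have degree one. For each $c\in C$, choose a local parameter $t$ and put $p:=t\partial_t$. Suppose that we are given a subalgebra $R_c\subset K[\partial,\theta]$ and a number $m_c$ of one of the following two types:
\begin{itemize}
\item $R_c=\OO_{C,c}[p,\theta,t^{-1}P_c]$, where $P_c\in\CC[p,\theta]$ is homogeneous of degree $m_c\geq1$ and contains the monomial $p^{m_c}$ with coefficient one;
\item $R_c=\OO_{C,c}[p,\theta]$ and $m_c=\infty$.
\end{itemize}
Assume that $m_c=1$ and $R_c=\OO_{C,c}[\partial,\theta]$ for all but finitely many $c$. Let $\mathcal R_m$ be the vector bundle on $C$ whose stalk at $c$ is the degree $m$ part of $R_c$.
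\end{setup}

\begin{prop}\label{prop-alg}
In Setting~\ref{set-alg}, assume that $\sum_c(1-1/m_c)\leq2-2g$. Then there is a line bundle $B$ on $C$ such that $\mathcal R_m\otimes B$ is globally generated for every $m\geq0$.
\end{prop}

\begin{proof}
Set $\Delta:=-K_C-\sum_c(1-1/m_c)c$, so that $\deg\Delta\geq0$. If $m_c<\infty$, the elements
\[
p^i(t^{-1}P_c)^j\qquad(0\leq i<m_c,\ j\geq0)
\]
span $R_c$ over $\OO_{C,c}[\theta]$, because $P_c$ is monic in $p$. For each $k\geq0$, exactly one of them has degree $k$, and its leading term in $\partial_t$ is $t^{k-\lfloor k/m_c\rfloor}\partial_t^k$. Hence they form a basis. If $m_c=\infty$, the same holds for the elements $p^k$.

Filter $\mathcal R_m$ by the degree in $\partial$. By the above, the $k$-th graded piece is
\[
\OO_C(\lfloor k\Delta\rfloor)\otimes_{\CC}\CC[\theta]_{m-k}.
\]
If $r$ is the number of points with $m_c>1$, then $\deg\lfloor k\Delta\rfloor\geq-r$ for all $k$. Take $B$ of degree $2g+r$. Then $H^1(C,\mathcal R_m\otimes B(-c))=0$ for all $m$ and all $c\in C$, since this holds for every graded piece. The proposition follows.
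\end{proof}

\subsection{Fibrations with torus actions}

For the necessary condition in Theorem~\ref{theo-torus}, a torus action near each fiber suffices. We will need this extra generality in Section~\ref{Sec-3}.

\begin{setup}\label{set-torus}
Let $f\colon X\to C$ be a fibration from a normal projective variety of dimension $n$ onto a smooth curve with function field $K$. We say that $f$ is \emph{toric near} $c\in C$ if $\TT=(\CC^*)^{n-1}$ acts faithfully on $f^{-1}(U)$, preserving the fibers, for some Zariski open neighborhood $U$ of $c$.

In this case $K$ is the field of invariants, and $\CC(X)=K(z_1,\dots,z_{n-1})$, where the $z_i$ are semi-invariants whose weights form a basis of the character lattice. Let $t$ be a local parameter at $c$. Using the transcendence basis $(t,z)$, put
\[
p:=t\partial_t,\qquad\theta_i:=z_i\partial_{z_i}.
\]
The invariant rational tensors form the polynomial ring $K[p,\theta]$.

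Write $f^*c=\sum_{j=1}^ra_jD_j$, and set
\[
b_{ji}:=\ord_{D_j}(z_i),\qquad
\ell_j:=p+\sum_i\frac{b_{ji}}{a_j}\theta_i,\qquad
P_c:=\prod_j\ell_j^{a_j}.
\]
Note that $P_c$ has degree $m_c$.
\end{setup}

\begin{lemm}\label{lem-order}
In Setting~\ref{set-torus}, the following statements hold.
\begin{enumerate}
\item The linear forms $\ell_1,\dots,\ell_r$ are pairwise non-proportional.
\item The order along $D_j$ of a tensor $\sum h_{k,I}\,\ell_j^k\theta^I$ with $h_{k,I}\in K$ is
\[
\min_{k,I}\bigl(a_j\ord_c(h_{k,I})+k\bigr).
\]
\item The elements of $K[p,\theta]$ have no poles along prime divisors dominating $C$.
\end{enumerate}
\end{lemm}

\begin{proof}
Let $D$ be an invariant prime divisor. The order along $D$ of a sum of semi-invariants with distinct weights is the minimum of their orders, since each summand is a linear combination of translates of the sum. Each $D_j$ is invariant. Hence $\ord_{D_j}$ is determined by the vector $(a_j,b_{j1},\dots,b_{j,n-1})$, and this vector is primitive. This proves (1).

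By a monomial change of the variables $(t,z)$, we obtain functions $w_1,\dots,w_n$ such that $w_1$ has order one along $D_j$ and the others have order zero. The restrictions of $w_2,\dots,w_n$ to $D_j$ are algebraically independent, by the description of $\ord_{D_j}$. Thus $\partial_{w_1},w_2\partial_{w_2},\dots,w_n\partial_{w_n}$ is a frame of $T_X$ at the generic point of $D_j$. We have $w_1\partial_{w_1}=a_j\ell_j$, and the fields $w_i\partial_{w_i}$ have the same $\CC$-span as $\ell_j,\theta_1,\dots,\theta_{n-1}$. Therefore $w_1^{-1}\ell_j,\theta_1,\dots,\theta_{n-1}$ is also a frame, which gives (2).

The polar divisor of an invariant tensor is invariant, so for (3) we consider an invariant prime divisor $D$ dominating $C$. Then $\ord_D$ is trivial on $K$. The same change of variables, applied to $z$ alone, shows that $\partial_t$ and the $\theta_i$ are regular along $D$.
\end{proof}

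\begin{prop}\label{prop-obst}
Let $f\colon X\to C$ be a fibration from a normal projective variety onto a smooth curve of genus $g$. Let $I\subset C$ be a finite set such that $f$ is toric near each point of $I$. If $T_X$ is pseudo-effective, then
\[
\sum_{c\in I}\Bigl(1-\frac1{m_c}\Bigr)\leq2-2g .
\]
\end{prop}

\begin{proof}
Take $A$ such that all the sheaves $\rmS^{[m]}T_X\otimes A$ are generically globally generated. The differential of $f$ induces a non-zero map
\begin{equation}\label{eq-push}
H^0(X,\rmS^{[m]}T_X\otimes A)\longrightarrow H^0(C,T_C^{\otimes m}\otimes f_*A),
\end{equation}
given locally by $s\mapsto s(dt)$. We claim that every section in the image vanishes at $c\in I$ to order at least $m(1-1/m_c)-N_c$, where $N_c$ is independent of $m$.

We work over a small neighborhood $U$ of $c$. Since $K[z^{\pm1}]$ is factorial, we may represent $A$ over $U$ by an invariant divisor. The stalk $(f_*A)_c\subset\CC(X)$ is then a finite direct sum of modules $\OO_{C,c}\,\varphi_u$, where $\varphi_u$ is a semi-invariant of weight $u$. Choose $N$ that bounds the coefficients of all the $D_j$ in the finitely many divisors $A+\operatorname{div}\varphi_u$.

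After decomposing $s$ over $U$, we may assume that it has a single weight $u$ and that $s(dt)\neq0$. Then $u$ is one of the weights above, and $s':=s/\varphi_u\in K[p,\theta]$ has order at least $-N$ along every $D_j$. Let $-\gamma$ be the least order at $c$ of a coefficient of $s'$. The reduction of $t^\gamma s'$ modulo $t$ is a non-zero polynomial of degree $m$ in $\CC[p,\theta]$. By Lemma~\ref{lem-order}(2), it contains $\ell_j$ as a factor with multiplicity at least $a_j\gamma-N$. Lemma~\ref{lem-order}(1) now gives
\[
m\geq\sum_j(a_j\gamma-N)=m_c\gamma-rN .
\]
The function $s'(dt)$ is $t^m$ times the coefficient of $p^m$ in $s'$. Its order is therefore at least $m-\gamma\geq m(1-1/m_c)-rN/m_c$, which proves the claim.

Since \eqref{eq-push} is non-zero, the vector bundle $f_*A$ contains a line bundle of degree at least
\[
m\Bigl(2g-2+\sum_{c\in I}(1-1/m_c)\Bigr)-\sum_{c\in I}N_c
\]
for every $m$. These degrees are bounded above, so the coefficient of $m$ is not positive.
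\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo-torus}]
The inequality is necessary by Proposition~\ref{prop-obst}. Conversely, assume that it holds. Choose the $z_i$ once for all points of $C$, and put $R_c:=\OO_{C,c}[p,\theta,t^{-1}P_c]$. For almost all $c$, the fiber is integral and the $z_i$ are units along it, so $P_c=p$. We are thus in Setting~\ref{set-alg}.

By Lemma~\ref{lem-order}, the tensors $p$, $\theta_i$, and $t^{-1}P_c$ are regular in codimension one near the fiber over $c$. Hence $\mathcal R_m\subset f_*\rmS^{[m]}T_X$. The fields $p$ and $\theta_i$ span $T_X$ at the generic point. Proposition~\ref{prop-alg} therefore shows that $\rmS^{[m]}T_X\otimes f^*B$ is generically globally generated for all $m$.
\end{proof}

\section{Blow-ups with pseudo-effective tangent bundle}\label{Sec-3}

\subsection{Anticanonical systems and vertical vector fields}

In this subsection, $X$ is a smooth projective rational surface with $K_X^2=4$. The Riemann--Roch theorem gives $h^0(X,-K_X)\geq5$. We will use the isomorphism $T_X\cong\Omega_X\otimes\OO_X(-K_X)$.

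The tensors in the next proposition are known for smooth intersections of two quadrics; see \cite{dOL19, BEHLV24}, and compare \cite{Zha26}. We include the short argument.

\begin{prop}\label{prop-nef}
If $-K_X$ is nef, then $T_X$ is pseudo-effective.
\end{prop}

\begin{proof}
The anticanonical morphism $\phi$ is birational onto an intersection $Y=\{Q_1=Q_2=0\}\subset\PP^4$ of two quadrics; see \cite[Section 8.6]{Dol12}. Locally regard $\phi$ as a map to $\CC^5$. We have $Q_i(\phi,\phi)=Q_i(\phi,d\phi)=0$. Hence $Q_i(d\phi,d\phi)$ is a well-defined section of
\[
\rmS^2\Omega_X\otimes\OO_X(-2K_X)\cong\rmS^2T_X .
\]
If both sections vanish on a non-zero tangent vector $v$ at a general point $x$, then the line spanned by $\phi(x)$ and $d\phi(v)$ lies in $Y$. The strict transform of a line is a $(-1)$-curve by adjunction, so lines do not cover $Y$. We conclude by Lemma~\ref{lem-basic}(1).
\end{proof}

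\begin{prop}\label{prop-vert}
If $-K_X$ is not nef, then $X$ has a ruling with a non-zero vertical vector field.
\end{prop}

\begin{proof}
It suffices to find a ruling $f$, with fiber $F$, such that $-K_X-2F$ is effective. Indeed, twisting $f^*\Omega_{\PP^1}\to\Omega_X$ by $-K_X$ gives an injection $\OO_X(-K_X-2F)\to T_X$ with vertical image.

Write $|-K_X|=|M|+\Phi$, where the fixed part $\Phi$ is non-zero. Let $\Gamma$ be a component of a general member of $|M|$. Then $-(K_X+\Gamma)$ is effective and non-zero, so $p_a(\Gamma)=h^0(X,K_X+\Gamma)=0$. Thus $\Gamma\cong\PP^1$. Since $\Gamma^2\geq0$ and $H^1(X,\OO_X)=0$, the system $|\Gamma|$ is free and $h^0(X,\Gamma)=\Gamma^2+2$.

If $|M|$ is composed with a pencil, then $\Gamma^2=0$ and $M\sim k\Gamma$ with $k\geq4$. We take $F=\Gamma$.

Otherwise $M\sim\Gamma$ by Bertini's theorem, and $d:=M^2\geq3$. The image of $X$ in $\PP^{d+1}$ is a non-degenerate surface, so its degree is at least $d$. Hence $|M|$ maps $X$ birationally onto a surface of minimal degree. This is either a rational normal scroll $S(a,b)$, with $0\leq a\leq b$ and $a+b=d$, or the Veronese surface \cite{EH87}.

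In the first case, $X$ dominates the minimal resolution $\FF_{b-a}$ of the scroll. For the induced ruling, $M-bF$ is effective and $b\geq2$. In the second case, $M$ is the pull-back of $\OO_{\PP^2}(2)$ under a birational morphism $X\to\PP^2$. This morphism factors through $\FF_1$, and $M-2F$ is effective for the induced ruling.
\end{proof}

\subsection{Blow-ups of Hirzebruch surfaces}

Let $\sigma\subset\FF_e$ be a section with $\sigma^2=-e$. We identify $\FF_e\setminus\sigma$ with the total space of $\OO_{\PP^1}(e)$, with a coordinate $x$ on the base and a coordinate $y$ on the fibers. The following proposition treats the configurations that remain at the end of the proof of Theorem~\ref{theo-main}.

\begin{prop}\label{prop-add}
Let $f\colon X\to\PP^1$ be the blow-up of $\FF_e$ at four distinct points outside $\sigma$, at most two of which lie in any fiber. Assume that $X$ carries a non-zero vector field of the form $v=h(x)\partial_y$. Then $T_X$ is pseudo-effective.
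\end{prop}

\begin{proof}
We may assume that no point over $x=\infty$ is blown up. Put $K=\CC(x)$ and
\[
\partial:=\partial_x,\qquad\theta:=y\partial_y,\qquad\eta:=\partial_y .
\]
These tensors are algebraically independent over $K$ and are regular near a general fiber. Let $\mathcal F_m\subset f_*\rmS^mT_X$ be the subsheaf of tensors that belong to $K[\partial,\theta,\eta]$. Let $\mathcal I_m$ be its image under the ring homomorphism
\[
K[\partial,\theta,\eta]\longrightarrow K[\partial,\theta],\qquad\eta\longmapsto0 .
\]
We exhibit elements of the stalk at $c$ of the algebra $\mathcal I=\bigoplus_m\mathcal I_m$. We take $t=x-c$ if $c$ is finite and $t=1/x$ if $c=\infty$, and we put $p=t\partial_t$.

Suppose that no point over $c$ is blown up. Then $\mathcal I_c$ contains $\theta$. It also contains $t^{-1}p$ if $c$ is finite, and $t^{-1}(p-e\theta)$ if $c=\infty$. These elements generate an algebra $R_c$ as in Setting~\ref{set-alg}, with $m_c=1$.

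Suppose that exactly one point $(c,y_1)$ is blown up. The field $\varepsilon_1:=p+\theta-y_1\eta$ is radial there. By Lemma~\ref{lem-lift}, the tensors $p$, $\theta-y_1\eta$, and $\partial\cdot\varepsilon_1$ are regular near the fiber. Hence $\mathcal I_c$ contains
\[
R_c:=\OO_{\PP^1,c}[p,\theta,t^{-1}p(p+\theta)],
\]
for which $m_c=2$.

Suppose that two points $(c,y_1)$ and $(c,y_2)$ are blown up. The field $\varepsilon_i:=p+\theta-y_i\eta$ is radial at $(c,y_i)$. By Lemma~\ref{lem-lift}, the tensors $p$, $t\theta$, and $\varepsilon_1\varepsilon_2$ are regular near the fiber. Hence $\mathcal I_c$ contains $p$, $t\theta$, and $(p+\theta)^2$. Here we take $R_c:=\OO_{\PP^1,c}[p,\theta]$, which is of the second type in Setting~\ref{set-alg}. As a module over $\OO_{\PP^1,c}[p,(p+\theta)^2]$, it is generated by $1$ and $\theta$. Therefore $tR_c\subset\mathcal I_c$.

The three kinds of fibers contribute $0$, $1/2$, and $1$ to the sum in Proposition~\ref{prop-alg}. Since there are four points, this sum equals $2$. There are at most two fibers of the last kind, so $\mathcal I_m$ contains $\mathcal R_m(-2)$ as a subsheaf of full rank.

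A vector bundle $\mathcal E$ on $\PP^1$ is globally generated if and only if $H^1(\PP^1,\mathcal E(-1))=0$. This property passes to extensions and to larger bundles of the same rank. By Proposition~\ref{prop-alg}, there is thus an integer $N\geq0$ such that $\mathcal I_m(N)$ is globally generated for all $m$.

The kernel of $\mathcal F_m\to\mathcal I_m$ contains $v\cdot\mathcal F_{m-1}\cong\mathcal F_{m-1}$ as a subsheaf of full rank. Since $\mathcal F_0=\OO_{\PP^1}$, induction shows that $\mathcal F_m(N)$ is globally generated for all $m$. The fields $\partial$ and $\eta$ span $T_X$ generically, so $\rmS^mT_X\otimes f^*\OO_{\PP^1}(N)$ is generically globally generated for all $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo-main}]
By Lemma~\ref{lem-basic}(2), we may blow up further points and assume that $K_X^2=4$. By Propositions~\ref{prop-nef} and~\ref{prop-vert}, we may assume that $X$ has a ruling $f$ with a vertical vector field $v\neq0$. Let $b_c+1$ be the number of components of the fiber over $c$. Then $\sum_cb_c=4$.

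On a relatively minimal model $\PP(V)$, the field $v$ is a trace-free endomorphism of $V$. Its determinant is constant, so $v$ is either semisimple or nilpotent.

\smallskip
\emph{The semisimple case.} The flow of $v$ is a fiberwise $\CC^*$-action. It lifts to $X$, since $v$ vanishes at each center of blow-up. If $b_c=1$, then $m_c=2$. Hence $1-1/m_c\leq b_c/2$ for every $c$, and Theorem~\ref{theo-torus} shows that $T_X$ is pseudo-effective.

\smallskip
\emph{The nilpotent case.} The zeros of $v$ on the general fibers form a section $\sigma\subset X$. A fiber has anticanonical degree two, so the $(-1)$-curves in a singular fiber have total multiplicity at least two. One of them is therefore disjoint from $\sigma$. Contracting such curves, we obtain a morphism from $X$ to a $\PP^1$-bundle $f_0\colon X_0\to\PP^1$ that is an isomorphism near $\sigma$.

Set $e:=-\sigma^2$ and $\mathcal G:=f_{0*}T_{X_0}(-\log\sigma)$. In local coordinates $(t,y)$ with $\sigma=\{y=\infty\}$, this bundle has the frame $\partial_t$, $y\partial_y$, $\partial_y$. The last field spans a subbundle $\mathcal N\cong\OO_{\PP^1}(e)$. The quotient $\mathcal G/\mathcal N$ is an extension of $T_{\PP^1}$ by $\OO_{\PP^1}$, so $\chi(\mathcal G/\mathcal N)=4$. Since $v$ is a section of $\mathcal N$, we have $e\geq0$ and $X_0=\FF_e$. Put
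\[
\mathcal G':=f_*T_X(-\log\sigma)\subset\mathcal G,\qquad
\mathcal N':=\mathcal N\cap\mathcal G',\qquad
\mathcal Q:=\mathcal G'/\mathcal N'\subset\mathcal G/\mathcal N .
\]
The line bundle $\mathcal N'$ has the section $v$, so $H^1(\PP^1,\mathcal N')=0$.

Suppose that $\mathcal Q$ has a non-zero section. It lifts to a vector field $w$ on $X$. If $w$ is not vertical, then $v$ and $w$ generate $T_X$ generically. If $w$ is vertical, then its coefficient of $y\partial_y$ is a non-zero constant, and we are in the semisimple case. In both cases we are done, so we may assume that $\chi(\mathcal Q)\leq0$.

For a singular fiber, let $\lambda_c$ and $\kappa_c$ be the lengths at $c$ of $\mathcal G/\mathcal G'$ and $\mathcal N/\mathcal N'$. Then
\[
\chi(\mathcal Q)=4-\sum_c(\lambda_c-\kappa_c).
\]
We have $\kappa_c\geq1$, because $\partial_y$ has no zero outside $\sigma$. The first blow-up over $c$ imposes at most two conditions on $\mathcal G$. After it, all components of the fiber are negative curves, so every vector field near the fiber is tangent to them. Each further blow-up thus imposes at most one condition, and none if its center is a node of the reduced fiber. Hence $\lambda_c\leq b_c+1$.

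Since $\sum b_c=4$ and $\chi(\mathcal Q)\leq0$, all these inequalities are equalities. In particular, no node is blown up, and $t\partial_y$ is regular on $X$ near every singular fiber. Let $E$ be the exceptional curve of the blow-up of a point $(c,y_1)\in\FF_e$. The lift of $t\partial_y$ is $\partial_u$, where $u=(y-y_1)/t$, and it has no zero on $E$ away from the node. By Lemma~\ref{lem-lift}, no point of $E$ is blown up.

The four centers are therefore distinct points of $\FF_e\setminus\sigma$. It follows that $t\mathcal G_c\subset\mathcal G'_c$, and so $b_c+1=\lambda_c\leq3$. Proposition~\ref{prop-add} now applies, and the first assertion is proved.

\smallskip
Finally, let $X$ be the blow-up of $\FF_e$ at $k$ points in distinct fibers. Near a singular fiber, $X$ is the blow-up of $U\times\PP^1$ at $(c,0)$. The ruling is thus toric near $c$, with $m_c=2$. If $T_X$ is pseudo-effective, then $k\leq4$ by Proposition~\ref{prop-obst}.
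\end{proof}

\subsection{Blow-ups of projective spaces}

Two constructions are needed for Theorem~\ref{theo-proj}. Both multiply twisted vector fields that are tangent to families of rational curves, as is done for del Pezzo surfaces in \cite{HLS22}. For $o\in\PP^n$, let $v_o\in H^0(\PP^n,T_{\PP^n}(-1))$ be the field tangent to the lines through $o$. It is radial at $o$.

\begin{prop}\label{prop-six}
The blow-up of $\PP^2$ at the six intersection points of four lines in general position has pseudo-effective tangent bundle.
\end{prop}

\begin{proof}
Let $l_1,\dots,l_4$ be equations of the lines. Put $Q=l_1l_2$ and $Q'=l_3l_4$, and let $o$ and $o'$ be the nodes of these conics. The form $Q\,dQ'-Q'\,dQ$ defines a section $w$ of $\Omega_{\PP^2}(4)\cong T_{\PP^2}(1)$. It vanishes at $o$ and $o'$. It is radial at the other four points, where $Q$ and $Q'$ are local coordinates. By Lemma~\ref{lem-lift}, the tensor
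\[
v_o\,v_{o'}\,w^2\in H^0(\PP^2,\rmS^4T_{\PP^2})
\]
lifts to the blow-up.

A different partition of the four lines into pairs gives a second such tensor. The four pencils of lines and the two pencils of conics involved define distinct foliations. At a general point, the two tensors therefore have no common linear factor, and Lemma~\ref{lem-basic}(1) applies.
\end{proof}

The tensors in the next proof are the classical Gaudin Hamiltonians \cite{Gau76}. The blow-up is a moduli space of parabolic bundles on $\PP^1$ \cite{Bau91}, and the last step is an elementary instance of the existence of very stable bundles (cf.\ \cite{Lau88}).

\begin{prop}\label{prop-gaudin}
The blow-up of $\PP^n$ at $n+3$ points in linearly general position has pseudo-effective tangent bundle.
\end{prop}

\begin{proof}
We may identify $\PP^n$ with the space of lines in $V=\CC^{n+3}/\langle\mathbf 1,\tau\rangle$ in such a way that the points are $o_i=[e_i]$. Here $\mathbf 1=(1,\dots,1)$, and the entries $\tau_i$ of $\tau$ are distinct. For $z\in\CC^{n+3}$, set
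\[
w_i(z):=\sum_{j\neq i}\frac{(z_j-z_i)^2}{\tau_j-\tau_i}\,e_j .
\]
Adding an element of $\langle\mathbf 1,\tau\rangle$ to $z$ changes $w_i(z)$ by an element of $\langle\mathbf 1,\tau,z\rangle$. Hence $w_i$ defines a section of $T_{\PP^n}(1)$.

Given $j\neq i$, choose $k\neq i,j$ and normalize $z_i=z_k=0$. In the homogeneous coordinates $u_l=z_l/(\tau_l-\tau_i)$, where $l\neq i,k$, we have $w_i=\sum u_l^2\partial_{u_l}$. In the affine coordinates $x_l=u_l/u_j$, this becomes $\sum(x_l^2-x_l)\partial_{x_l}$. Thus $w_i$ is radial at $o_j$. By Lemma~\ref{lem-lift}, each tensor $H_i:=v_{o_i}w_i$ lifts to the blow-up.

It remains to show that the $H_i$ have no common zero on the non-zero covectors at a general point $[z]$. Such a covector is a vector $\xi\neq0$ with $\sum\xi_i=\sum\tau_i\xi_i=\sum z_i\xi_i=0$. Put $J:=\{i\mid\xi_i\neq0\}$, and define polynomials $A_0,A_1,A_2$ by
\[
\alpha_k(\lambda):=\sum_{i\in J}\frac{z_i^k\xi_i}{\lambda-\tau_i}
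=\frac{A_k(\lambda)}{\prod_{i\in J}(\lambda-\tau_i)} .
\]
Then $A_0\neq0$, $\deg A_0\leq|J|-3$, and $\deg A_2\leq|J|-1$. The function
\[
\alpha_0\alpha_2-\alpha_1^2=\sum_{i<j}\frac{(z_i-z_j)^2\xi_i\xi_j}{(\lambda-\tau_i)(\lambda-\tau_j)}
\]
vanishes at infinity and has at most simple poles, with residues $-H_i(\xi)$.

Suppose that all the $H_i(\xi)$ vanish. Then $A_0A_2=A_1^2$. Writing $A_1/A_0=Q/P$ in lowest terms, we obtain $A_0=hP^2$ and $A_2=hQ^2$ for a polynomial $h\neq0$. Hence
\[
\deg P\leq\frac{|J|-3}2,\qquad\deg Q\leq\frac{|J|-1}2,\qquad
z_i=\frac{Q(\tau_i)}{P(\tau_i)}\quad(i\in J).
\]
Such fractions depend on at most $|J|-1$ parameters. Since there are only finitely many sets $J$, this is impossible for general $z$. We conclude by Lemma~\ref{lem-basic}(1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo-proj}]
By Lemma~\ref{lem-basic}(2), pseudo-effectivity is preserved when points are removed from $\Sigma$.

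(1) If $\Sigma$ lies on a line, the translations of the complementary affine plane lift to $X$ and generate $T_X$ generically. The other two cases follow from Theorem~\ref{theo-main} and Proposition~\ref{prop-six}.

Conversely, assume that $T_X$ is pseudo-effective, that $|\Sigma|\geq6$, and that $\Sigma$ does not lie on a line. Fix $o\in\Sigma$. Let $n_1$ be the number of lines through $o$ that contain exactly one other point of $\Sigma$, and let $n_2$ be the number that contain at least two. Remove points until each line of the second kind contains exactly two other points. The projection from $o$ is then a ruling that is toric near every fiber. It has $n_1$ fibers with $m_c=2$ and $n_2$ fibers with $m_c=3$. Proposition~\ref{prop-obst} gives
\[
\tfrac12n_1+\tfrac23n_2\leq2 .
\]
If $n_1+n_2\geq4$, then $(n_1,n_2)=(4,0)$ and $|\Sigma|=5$, which is excluded. Hence every point of $\Sigma$ lies on at most three lines that join it to the other points.

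No line contains four points of $\Sigma$, since a point of $\Sigma$ off that line would lie on four joining lines. Thus $|\Sigma|\leq7$. If $|\Sigma|=7$, every joining line contains exactly three points. Then $\Sigma$ is the Fano configuration, which does not exist in characteristic zero. Hence $|\Sigma|=6$, and each point lies on exactly two lines that contain three points of $\Sigma$. There are four such lines, and $\Sigma$ consists of their six pairwise intersections.

(2) If $|\Sigma|\leq n+3$, we add points and apply Proposition~\ref{prop-gaudin}. For the converse, we show by induction on $n$ that $T_X$ is not pseudo-effective when $|\Sigma|=n+4$. The case $n=2$ is contained in (1).

Let $n\geq3$ and $\Sigma=\{o_0,\dots,o_{n+3}\}$. The blow-up $W$ of $\PP^n$ at $o_0$ is a $\PP^1$-bundle over $\PP^{n-1}$, and the images of the other points are in linearly general position. Let $Y\to\PP^{n-1}$ be their blow-up, with exceptional divisors $E_i$. Let $Z\to Y$ be the $\PP^1$-bundle obtained from $W\times_{\PP^{n-1}}Y$ by elementary transformations along the subvarieties $\{o_i\}\times E_i$.

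Take local coordinates $(x_1,\dots,x_{n-1},y)$ on $W$ centered at $o_i$, where the $x_j$ come from the base. Then $x_1$, $x_j/x_1$ for $j\geq2$, and $y/x_1$ are coordinates on $Z$ at a general point over $E_i$. They are also coordinates on the blow-up of $W$ at $o_i$. Therefore $X$ and $Z$ are isomorphic in codimension one. If $T_X$ were pseudo-effective, then so would be $T_Z$ and $T_Y$ by Lemma~\ref{lem-basic}(2). This contradicts the induction hypothesis.
\end{proof}

\end{document}
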